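\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ml}{\ensuremath{\mathbf{MLtt}_{ind}}}
\newcommand{\mlx}{\ensuremath{\mathbf{MLtt}^{\xi}_{ind}}}
\newcommand{\mtt}{\ensuremath{\mathbf{mTT}}}
\newcommand{\mtti}{\ensuremath{\mathbf{mTT}_{ind}}}
\newcommand{\ct}{\ensuremath{\mathbf{CT}}}
\newcommand{\ac}{\ensuremath{\mathbf{AC}}}
\newcommand{\czfrea}{\ensuremath{\mathbf{CZF}+\mathbf{REA}}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Ne}{\mathrm{Ne}}
\newcommand{\Nf}{\mathrm{Nf}}
\newcommand{\cN}{\mathcal{N}}
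\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\mathrel{\epsilon}}
\newcommand{\hcov}{\mathbin{\widehat{\triangleleft}}}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}

\begin{document}

\title[A term model for formal topologies and Church's Thesis]{A term model for inductive formal topologies, Church's Thesis and Axiom of Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maietti, Maschio and Rathjen proved that intensional Martin-L\"of type theory with one universe and inductively generated basic covers, without the $\xi$-rule, is consistent with the formal Church's thesis, relative to \czfrea. Hence the same holds for the intensional level of the Minimalist Foundation with inductive formal topologies and the axiom of choice.

We give a short proof in which each term is realized by itself, with its types erased. It needs no ordinal stages, no partial applicative terms and no encoding of $\lambda$-abstraction.

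The proof also allows the $\xi$-rule.
\end{abstract}

\maketitle

\section{Introduction}

The Minimalist Foundation of Maietti and Sambin \cite{MS05,M09} has an extensional level, in which mathematics is written, and an intensional level \mtt, from which programs are extracted. The intensional level is required to be consistent with the axiom of choice
\[\tag{\ac}(\forall x\in A)(\exists y\in B)\,R(x,y)\to(\exists f\in A\to B)(\forall x\in A)\,R(x,\s{Ap}(f,x))\]
together with the formal Church's thesis
\[\tag{\ct}(\forall f\in\N\to\N)(\exists e\in\N)(\forall x\in\N)(\exists z\in\N)\,(T(e,x,z)\wedge \s{Ap}(f,x)=_{\N}U(z)),\]
where $T$ is Kleene's predicate and $U$ gives the output of a computation.

For \mtt\ this was established in \cite{IMMS}. Maietti, Maschio and Rathjen \cite{MMR21} then added the inductively generated covers of \cite{CSSV03}. They obtained a theory \mtti\ and a corresponding fragment \ml\ of Martin-L\"of's type theory, in which \ac\ is provable. Their main result \cite[Theorem~4.5 and Corollary~4.6]{MMR21} is relative to constructive set theory with the regular extension axiom:
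\begin{quote}
\emph{If \czfrea\ is consistent, then so are $\ml+\ct$ and $\mtti+\ac+\ct$.}
\end{quote}

Their proof, which is extended to coinductive definitions in \cite{MMR22}, uses Kleene realizability, and its work lies in two places. The first is the interpretation of terms by partial numerical expressions. Abstraction has to be compiled in a special way, taken from \cite{IMMS}, so as to commute with substitution. The eliminator of covers comes from the recursion theorem, and the equality rules have to be checked for the compiled terms. The second is the universe. Two relations are defined by recursion on ordinals, their stages are shown to agree, and each rule for covers is verified by collecting ordinals until one stage contains all its data.

The purpose of this paper is to give a proof which avoids both constructions.
\begin{itemize}
\item A term is realized by itself, with types erased, up to conversion. This interpretation is total, it commutes with substitution, and the equations between terms hold by inspection.
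\item The universe is given by one inductively defined relation between codes and sets. Once this relation is seen to be single-valued, its defining clauses are the rules of the universe.
\item \ct\ is realized by an operation which reads the G\"odel number of a closed normal term.
\end{itemize}
In exchange we use the Church--Rosser property, and we let every type contain the terms whose evaluation is stuck on a variable. The latter adds one immediate case to the check of the elimination rules. The whole verification is then short enough to be written out. Beyond elementary set theory and recursion theory, the only result used without proof is Aczel's theorem that in \czfrea\ a set of rules generates a set, which \cite{MMR21} needs too.

The ingredients are known. Interpreting types by classes of normalizable terms is the method of Tait, Girard and Martin-L\"of \cite{Tait,GLT,ML72}; see \cite{AAD} for an untyped treatment with a universe. Presenting a universe by the graph of its decoding is due to Allen \cite{Allen}. Rewriting rules that apply only to closed normal terms go back to Church's $\delta$ (see \cite[\S15.3]{Bar}).

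The closest earlier work is that of P\'edrot \cite{Ped}, from whom we take the idea of validating \ct\ by quoting closed normal forms. He thereby proved \ct\ consistent with Martin-L\"of's type theory including the $\xi$-rule, a question that \cite{MMR21} lists as open (a game-semantic approach was proposed in \cite{Yam}). He adds quotation to the type theory itself and obtains normalization and canonicity from a logical relation mechanized in Coq. For consistency alone, quotation is needed only among untyped realizers, and a type can be a plain class of realizers. This is what lets us include covers and stay within \czfrea. Our model validates the $\xi$-rule as well, so we obtain slightly more than the result displayed above.

\section{The type theories with inductive basic covers}

We recall the theories from \cite{IMMS,MMR21}. The type formers of \ml\ are
\[\N_0,\quad \N_1,\quad \N,\quad \s{List}(A),\quad A+B,\quad (\Sigma x\in A)B,\quad (\Pi x\in A)B,\quad \s{Id}(A,a,b).\]
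They apply to arbitrary types and have the intensional rules of \cite{NPS}, with $\s{Ap}$ as the eliminator of $\Pi$. There is a universe $U_0$ \`a la Tarski, with decoding $\T$ and no eliminator. It has a code for each former, with equations such as $\T(\widehat\Pi(a,(x)b))=(\Pi x\in\T(a))\T(b)$.

The rules for covers have the common premisses
\begin{gather*}
s\in U_0,\qquad a\in\T(s),\qquad v\in\T(s)\to U_0,\qquad i(x)\in U_0\ [x\in\T(s)],\\
c(x,j)\in\T(s)\to U_0\ [x\in\T(s),\,j\in\T(i(x))].
\end{gather*}
Write $x\eps v$ for $\T(\s{Ap}(v,x))$ and $x\triangleleft v$ for $\T(x\hcov_{s,i,c}v)$. Write $k\,z\,u$ for $\s{Ap}(\s{Ap}(k,z),u)$, and put $K(x,j)\equiv(\Pi z\in\T(s))(z\eps c(x,j)\to z\triangleleft v)$.

\medskip
\noindent\textbf{Rules of basic covers in \ml}
\begin{itemize}
\item[(F)] $a\hcov_{s,i,c}v\in U_0$.
\item[(rf)] If $r\in a\eps v$, then $\s{rf}(a,r)\in a\triangleleft v$.
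\item[(tr)] If $j\in\T(i(a))$ and $k\in K(a,j)$, then $\s{tr}(a,j,k)\in a\triangleleft v$.
\item[(ind)] Let $P(x,w)$ be a type for $x\in\T(s)$ and $w\in x\triangleleft v$, and let
\begin{align*}
q_1(x,r)&\in P(x,\s{rf}(x,r))\quad[x\in\T(s),\ r\in x\eps v],\\
q_2(x,j,k,g)&\in P(x,\s{tr}(x,j,k))\quad[x\in\T(s),\ j\in\T(i(x)),\ k\in K(x,j),\\
&\qquad\qquad g\in(\Pi z\in\T(s))(\Pi u\in z\eps c(x,j))\,P(z,k\,z\,u)].
\end{align*}
If $m\in a\triangleleft v$, then $\s{ind}(m,q_1,q_2)\in P(a,m)$.
\item[(C)] Under the corresponding premisses,
\begin{align*}
\s{ind}(\s{rf}(a,r),q_1,q_2)&=q_1(a,r),\\
\s{ind}(\s{tr}(a,j,k),q_1,q_2)&=q_2(a,j,k,\lambda z.\lambda u.\s{ind}(k\,z\,u,q_1,q_2)).
\end{align*}
\end{itemize}

In place of the congruence rules for terms, \ml\ has only the replacement rule, by which equal terms may be substituted for the free variables of a term. Let \mlx\ be its extension by all congruence rules, including those under binders. Among these is the $\xi$-rule, which infers $\lambda x.b=\lambda x.b'$ from $b=b'\ [x\in A]$.

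Adding \ct\ means adding a constant $\s{ct}$ of type
\[(\Pi f\in\N\to\N)(\Sigma e\in\N)(\Pi x\in\N)\,Z(f,e,x),\]
where
\[Z(f,e,x)\equiv(\Sigma z\in\N)\bigl(\s{Id}(\N,\tau(e,x,z),0)\times\s{Id}(\N,\s{Ap}(f,x),\upsilon(z))\bigr).\]
Here the terms $\tau$ and $\upsilon$ transcribe primitive recursive definitions of the characteristic function of $T$, with $0$ for truth, and of $U$. A theory is \emph{consistent} if it derives no judgement $a\in\N_0$ in the empty context.

The theory \mtti\ distinguishes collections, sets, propositions and small propositions \cite{M09,MMR21}. Its connectives, quantifiers, identity and covers are primitive propositions, which eliminate only towards propositions. In its rule (ind), $P$ does not depend on $w$ and $q_2$ does not depend on $k$. Instead of $U_0$ it has a collection $\s{prop_s}$ of small propositions \`a la Russell, with function collections $A\to\s{prop_s}$ for sets $A$. For completeness we spell out the propositions-as-types translation used in \cite{M09,MMR21}.

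\begin{proposition}\label{transl}
$\mtti+\ac+\ct$ is interpretable in $\mlx+\ct$.
\end{proposition}

\begin{proof}
Rename $\bot,\wedge,\vee,\to,\exists,\forall,\s{prop_s}$ as $\N_0,\times,+,\to,\Sigma,\Pi,U_0$, and rename the proof-terms accordingly. Call a type expression \emph{small} if it is built by $\s{List},+,\Sigma,\Pi,\s{Id}$ from $\N_0,\N_1,\N$, covers, and terms used as small propositions. Smallness is invariant under substitution and derivable type equality, and all derivable sets are small.

For small $A$, obtain $\widehat A$ by replacing each type former by its code. Translate $A$ as $\widehat A$ where it is used as a term, and as $\T(\widehat A)$ where it is used as a type. Translate all other expressions componentwise. This commutes with substitution. For small $A$ and $B$, translate the judgements $A\ type$ and $A=B\ type$ as $\widehat A\in U_0$ and $\widehat A=\widehat B\in U_0$.

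The inclusions between the four kinds of types become trivial, as do the rules passing between small propositions and elements of $\s{prop_s}$. Every other rule, read with the formation judgements it presupposes, follows from the corresponding rule of \mlx\ and the rules for $\T$. Finally, \ac\ is inhabited by $\lambda h.\langle\lambda x.\pi_1(\s{Ap}(h,x)),\lambda x.\pi_2(\s{Ap}(h,x))\rangle$.
\end{proof}

\section{An untyped calculus of realizers}

From now on we work in \czfrea. Consider untyped $\lambda$-terms, up to renaming of bound variables, with the following function symbols of fixed arity:
\begin{itemize}
\item the \emph{constructors} $\star$, $0$, $\s{succ}$, $\s{nil}$, $\s{cons}$, $\s{inl}$, $\s{inr}$, $\langle-,-\rangle$, $\s{id}$, $\s{rf}$, $\s{tr}$ and $\widehat\N_0$, $\widehat\N_1$, $\widehat\N$, $\widehat{\s{List}}$, $\widehat+$, $\widehat\Sigma$, $\widehat\Pi$, $\widehat{\s{Id}}$, $\widehat\triangleleft$;
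\item the \emph{eliminators} $\El_0$, $\El_1$, $\El_\N$, $\El_{\s{List}}$, $\El_+$, $\El_\Sigma$, $\El_{\s{Id}}$, $\s{ind}$;
\item two further symbols $\s{quote}$ and $\s{run}$.
\end{itemize}
Write $\num n$ for the numeral $\s{succ}^n(0)$. Fix an effective G\"odel numbering $\gn t$ of terms, and a primitive recursive $\sigma$ with $\{\sigma(p,k)\}(n)\simeq\{p\}(k,n)$.

\begin{definition}\label{red}
Reduction applies the following rules anywhere in a term. First come the computation rules of type theory, with $z,u$ fresh:
\begin{align*}
(\lambda x.t)\,a&\to t[a/x] & \El_1(\star,d)&\to d\\
\El_\Sigma(\langle a,b\rangle,d)&\to d\,a\,b & \El_{\s{Id}}(\s{id}(a),d)&\to d\,a\\
\El_+(\s{inl}(a),d,e)&\to d\,a & \El_+(\s{inr}(b),d,e)&\to e\,b\\
\El_\N(0,d,e)&\to d & \El_\N(\s{succ}(a),d,e)&\to e\,a\,\El_\N(a,d,e)\\
\El_{\s{List}}(\s{nil},d,e)&\to d & \El_{\s{List}}(\s{cons}(l,a),d,e)&\to e\,l\,a\,\El_{\s{List}}(l,d,e)\\
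\s{ind}(\s{rf}(a,r),d,e)&\to d\,a\,r & \s{ind}(\s{tr}(a,j,k),d,e)&\to e\,a\,j\,k\,(\lambda z.\lambda u.\s{ind}(k\,z\,u,d,e)).
\end{align*}
Then, for all numbers $p,e,n,z$, there are the rules
\begin{align*}
\s{quote}(\num p,f)&\to\langle\num e,\lambda x.\s{run}(\num e,x,0)\rangle &&\text{if $f$ is closed and normal and $e=\sigma(p,\gn f)$,}\\
\s{run}(\num e,\num n,\num z)&\to\langle\num z,\langle\s{id}(0),\s{id}(\num{U(z)})\rangle\rangle &&\text{if $T(e,n,z)$,}\\
\s{run}(\num e,\num n,\num z)&\to\s{run}(\num e,\num n,\num{z+1}) &&\text{if $\neg T(e,n,z)$.}
\end{align*}
A term is \emph{normal} if it contains no redex. \emph{Conversion}, written $\approx$, is the equivalence relation generated by reduction.
\end{definition}

The rule for $\s{quote}$ refers only to the normality of a proper subterm. So ``redex'' and ``normal'' are defined together by recursion on the size of terms. Both are decidable, and $\approx$ is recursively enumerable. The last three rules have closed sides. Hence reduction is stable under substitution and creates no free variables.

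\begin{lemma}[Church--Rosser]\label{cr}
Convertible terms have a common reduct.
\end{lemma}

\begin{proof}
The standard proof by parallel reduction \cite{Tak} applies. Count each instance of the last three rules as a separate rule with no schematic letters. No left side repeats a schematic letter. No two rules overlap, since the proper subterms of a $\s{quote}$- or $\s{run}$-redex are normal.

Let $\Rightarrow$ be the least reflexive relation, compatible with all term formers, such that $l[\vec t\,]\Rightarrow r[\vec t\,']$ for every rule $l\to r$ whenever $\vec t\Rightarrow\vec t\,'$. By induction, $t\Rightarrow t'$ and $a\Rightarrow a'$ imply $t[a/x]\Rightarrow t'[a'/x]$. Define $t^*$ by $l[\vec t\,]^*=r[\vec t\,^*]$ on redexes and componentwise on other terms. As there are no overlaps, a parallel reduct of a redex $l[\vec t\,]$ is $l[\vec t\,']$ or $r[\vec t\,']$ with $\vec t\Rightarrow\vec t\,'$. So, by induction on $t$, if $t\Rightarrow t'$ then $t'\Rightarrow t^*$. Thus $\Rightarrow$ has the diamond property, and its transitive closure is many-step reduction.
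\end{proof}

\begin{definition}
A term is \emph{neutral} if it is normal, has a free variable, and is neither an abstraction nor headed by a constructor. Let $M$ be the set of all terms, open or closed, modulo $\approx$. Let $\Ne\subseteq\Nf\subseteq M$ be the sets of elements represented by neutral and by normal terms, respectively.
\end{definition}

Application and the function symbols are total operations on $M$. We denote elements of $M$ by their representatives.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item The constructors are injective on $M$ and preserve $\Nf$. Their ranges are disjoint from each other and from $\Ne$.
\item Variables lie in $\Ne$. If $\nu\in\Ne$ and $a,\vec d\in\Nf$, then $\nu\,a\in\Ne$, and $E(\nu,\vec d\,)\in\Ne$ for every eliminator $E$.
\item A normal term convertible to a closed term is closed. In particular no closed term lies in $\Ne$.
\end{enumerate}
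\end{lemma}

\begin{proof}
A term headed by a constructor can be reduced only inside its arguments, so (1) follows from Lemma~\ref{cr}. For (2), choose a neutral representative of $\nu$ and normal ones of $a,\vec d$. The resulting terms are neutral. For (3), the closed term reduces to the normal one by Lemma~\ref{cr}.
\end{proof}

\section{A term model of \mlx\ with the formal Church's Thesis}

We need Aczel's basic facts on inductive definitions (\cite{Acz86}, \cite[Section~5]{AR}). A \emph{rule} is a pair $(X,a)$, where $X$ is a set of premisses. A class $Y$ is \emph{closed} under it if $X\subseteq Y$ implies $a\in Y$.

\begin{lemma}[Aczel]\label{aczel}
For every class $\Phi$ of rules there is a least class $\mathrm I(\Phi)$ closed under them. If $\Phi$ is a set, then $\mathrm I(\Phi)$ is a set.
\end{lemma}

\begin{proof}
We quote the second assertion from \cite{Acz86}. It is our only use of $\mathbf{REA}$. We recall the proof of the first, to make clear that it involves no ordinals.

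Call a set $G$ of pairs \emph{good} if for each $(u,a)\in G$ there is $(X,a)\in\Phi$ with $(\forall b\in X)(\exists v\in u)\,(v,b)\in G$. Let $\mathrm I(\Phi)$ be the union of the ranges of the good sets. By set induction on $u$, it is contained in every closed class. Suppose $(X,a)\in\Phi$ and $X\subseteq\mathrm I(\Phi)$. Unions of good sets are good, so strong collection gives a good $G$ whose range contains $X$. Then $G\cup\{(\operatorname{dom}G,a)\}$ is good, and $a\in\mathrm I(\Phi)$.
\end{proof}

By minimality, each element of $\mathrm I(\Phi)$ is the conclusion of a rule whose premisses lie in $\mathrm I(\Phi)$.

\begin{definition}\label{formers}
A \emph{candidate} is a class $A$ with $\Ne\subseteq A\subseteq\Nf$. It is \emph{small} if it is a set. Given candidates $A$, $A'$ and $B(a)$ for $a\in A$, put
\[\textstyle\prod_{a\in A}B(a)=\{f\in\Nf\mid(\forall a\in A)\ f\,a\in B(a)\},\]
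and write $A\to A'$ for $\prod_{a\in A}A'$. Each class in the left column below is the least one that includes $\Ne$ and contains the elements on its right.
\[\begin{array}{l@{\qquad}l}
\cN_0&\text{none}\\
\cN_1&\star\\
\cN&0,\text{ and }\s{succ}(a)\text{ for }a\in\cN\\
\mathrm{List}(A)&\s{nil},\text{ and }\s{cons}(l,a)\text{ for }l\in\mathrm{List}(A),\ a\in A\\
A+A'&\s{inl}(a)\text{ for }a\in A,\text{ and }\s{inr}(b)\text{ for }b\in A'\\
\sum_{a\in A}B(a)&\langle a,b\rangle\text{ for }a\in A,\ b\in B(a)\\
\mathrm{Id}(A,a,b)&\s{id}(a),\text{ provided }a=b\text{ and }a\in A
\end{array}\]
Suppose given a small candidate $S$, and functions $I,V,C$ assigning small candidates $I(x)$, $V(x)$ to $x\in S$ and $C(x,j,z)$ to $x,z\in S$, $j\in I(x)$. Their \emph{cover family} is the least family $(W(x))_{x\in S}$ such that $\Ne\subseteq W(x)$ and
\begin{align*}
\s{rf}(x,r)&\in W(x)&&\text{for }r\in V(x),\\
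\s{tr}(x,j,k)&\in W(x)&&\text{for }j\in I(x),\ k\in\textstyle\prod_{z\in S}(C(x,j,z)\to W(z)).
\end{align*}
\end{definition}

The last clause is a rule on pairs. Its premisses are the pairs $(z,k\,z\,u)$ with $z\in S$ and $u\in C(x,j,z)$, and its side condition is that $k$ and all $k\,z$ with $z\in S$ lie in $\Nf$. So all these classes exist by Lemma~\ref{aczel}, and they are candidates by Lemma~\ref{basic}(1,2). If the data are small, so is the result: for $\prod$ by bounded separation, and in the other cases because the rules form a set.

\begin{lemma}\label{abs}
If $f=\lambda x.t$ and $f\,a\in B(a)$ for all $a\in A$, then $f\in\prod_{a\in A}B(a)$. The same holds for iterated abstractions and products.
\end{lemma}

\begin{proof}
The variable $x$ lies in $\Ne\subseteq A$. Hence $t=f\,x\in B(x)\subseteq\Nf$, and so $\lambda x.t\in\Nf$. The iterated form follows by induction, since $(\lambda x.\lambda y.t)\,a$ is again represented by an abstraction.
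\end{proof}

We turn to the universe.

\begin{definition}\label{univ}
Let $\Downarrow$ be the least relation between elements of $M$ and small candidates that is closed under the following clauses. Capital letters range over small candidates and functions with such values.
\begin{enumerate}
\item $\widehat\N_0\Downarrow\cN_0$, $\widehat\N_1\Downarrow\cN_1$, $\widehat\N\Downarrow\cN$, and $\nu\Downarrow\Ne$ for $\nu\in\Ne$.
\item If $a\Downarrow A$, then $\widehat{\s{List}}(a)\Downarrow\mathrm{List}(A)$ and $\widehat{\s{Id}}(a,x,y)\Downarrow\mathrm{Id}(A,x,y)$ for $x,y\in A$. If also $a'\Downarrow A'$, then $a\mathbin{\widehat+}a'\Downarrow A+A'$.
\item If $a\Downarrow A$, and $b\,x\Downarrow B(x)$ for all $x\in A$, then $\widehat\Pi(a,b)\Downarrow\prod_{x\in A}B(x)$ and $\widehat\Sigma(a,b)\Downarrow\sum_{x\in A}B(x)$.
\item Suppose that $s\Downarrow S$, that $i\,x\Downarrow I(x)$ and $v\,x\Downarrow V(x)$ for all $x\in S$, and that $c\,x\,j\,z\Downarrow C(x,j,z)$ for all $x,z\in S$ and $j\in I(x)$. Then $\widehat\triangleleft(a,s,i,c,v)\Downarrow W(a)$ for $a\in S$, where $W$ is the cover family of $S,I,V,C$.
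\end{enumerate}
Put
\[\cU=\{a\in\Nf\mid\exists X\ a\Downarrow X\},\qquad \cT(a)=\Ne\cup\{t\mid\exists X\,(a\Downarrow X\wedge t\in X)\}.\]
These are candidates, for every $a\in M$.
\end{definition}

\begin{lemma}\label{fun}
If $a\Downarrow X$ and $a\Downarrow X'$, then $X=X'$. Hence for $a\in\cU$ the candidate $\cT(a)$ is small and $a\Downarrow\cT(a)$.
\end{lemma}

\begin{proof}
Use induction on $a\Downarrow X$. By Lemma~\ref{basic}(1), $a\Downarrow X'$ is concluded by the same clause, with the same arguments of the code. In clause (4) the induction hypothesis gives $S=S'$, then $I=I'$ and $V=V'$, then $C=C'$. So the two cover families coincide. In (3) it gives equality of the domains and then of the families, and in (2) equality of the components. Clause (1) is immediate.
\end{proof}

We can now define the interpretation. Since $\approx$ is recursively enumerable and distinct numerals are not convertible, we may fix an index $p$ such that
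\begin{equation}\label{eval}
\{p\}(\gn f,n)=m\quad\text{if and only if}\quad f\,\num n\approx\num m .
\end{equation}
There is no circularity here, because Definition~\ref{red} treats all indices alike.

\begin{definition}
The \emph{erasure} $|t|$ of a preterm $t$ of $\mlx+\ct$ is obtained as follows. Delete type annotations and read $\s{Ap}$ as application. If a code or an eliminator binds variables $\vec x$ in an argument $b$, replace that argument by $\lambda\vec x.b$. Replace $\s{ct}$ by $\lambda f.\s{quote}(\num p,f)$. For instance,
\[|a\hcov_{s,i,c}v|=\widehat\triangleleft(|a|,|s|,\lambda x.|i|,\lambda x.\lambda j.|c|,|v|).\]

Given an assignment $\rho$ of elements of $M$ to the variables, let $t^\rho\in M$ be the result of substituting $\rho$ in $|t|$. Each pretype $A$ denotes a candidate $A^\rho$, by recursion on $A$ in the metatheory. We put $U_0^\rho=\cU$ and $\T(a)^\rho=\cT(a^\rho)$, and interpret the other formers by Definition~\ref{formers}. For instance,
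\[((\Pi x\in A)B)^\rho=\textstyle\prod_{a\in A^\rho}B^{\rho[x\mapsto a]},\qquad\s{Id}(A,a,b)^\rho=\mathrm{Id}(A^\rho,a^\rho,b^\rho).\]

Write $\rho\models\Gamma$ if $\rho(x)\in A^\rho$ for each entry $x\in A$ of $\Gamma$. Judgements that form types or contexts are always \emph{valid}. For the others:
\begin{itemize}
\item $A=B\ type\ [\Gamma]$ is valid if $A^\rho=B^\rho$ for all $\rho\models\Gamma$;
\item $a\in A\ [\Gamma]$ is valid if $a^\rho\in A^\rho$ for all $\rho\models\Gamma$;
\item $a=b\in A\ [\Gamma]$ is valid if $|a|\approx|b|$ and $a\in A\ [\Gamma]$ is valid.
\end{itemize}
\end{definition}

Denotations depend only on the values of free variables, and induction on expressions gives
\begin{equation}\label{subst}
(b[a/x])^\rho=b^{\rho[x\mapsto a^\rho]},\qquad(B[a/x])^\rho=B^{\rho[x\mapsto a^\rho]}.
\end{equation}

\begin{lemma}\label{sound}
For each judgement derivable in $\mlx+\ct$, \czfrea\ proves that it is valid.
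\end{lemma}

\begin{proof}
We use induction on derivations. In each case fix $\rho$ satisfying the context of the conclusion.

\smallskip
\emph{Structural rules.} Assumption, weakening and conversion of types are immediate. Substitution follows from \eqref{subst}.

\smallskip
\emph{The universe.} Consider rule (F), and let $\widehat\triangleleft(a,s,i,c,v)$ now denote the value of its code under $\rho$. Put
\[S=\cT(s),\quad I(x)=\cT(i\,x),\quad V(x)=\cT(v\,x),\quad C(x,j,z)=\cT(c\,x\,j\,z).\]
The premisses and Lemma~\ref{abs} give
\[s\in\cU,\quad a\in S,\quad i,v\in S\to\cU,\quad c\in\textstyle\prod_{x\in S}(I(x)\to(S\to\cU)).\]
In particular the code lies in $\Nf$. By Lemma~\ref{fun} and the replacement axiom, $S,I,V,C$ are sets satisfying the hypotheses of Definition~\ref{univ}(4). Hence the code lies in $\cU$, and
\begin{equation}\label{cov}
\cT(\widehat\triangleleft(x,s,i,c,v))=W(x)\qquad\text{for all }x\in S.
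\end{equation}
Likewise, if $a\in\cU$ and $b\in\cT(a)\to\cU$, then clause (3) shows that $\widehat\Pi(a,b)\in\cU$ and $\cT(\widehat\Pi(a,b))=\prod_{x\in\cT(a)}\cT(b\,x)$, and similarly for $\widehat\Sigma$. Clauses (1) and (2) give the remaining codes and their decoding equations.

\smallskip
\emph{Introduction rules and application.} The rule for $\lambda$ is Lemma~\ref{abs}. The rule for $\s{Ap}$ is the definition of $\prod$, with \eqref{subst}. By \eqref{subst} and \eqref{cov}, the other introduction rules are the generating clauses of Definition~\ref{formers}.

\smallskip
\emph{Elimination rules.} The value of the conclusion has the form $E(m,\vec d\,)$, and we must show that it lies in the candidate which the motive assigns to $m$. By the premisses and Lemma~\ref{abs}, the branches $\vec d$ lie in $\Nf$. We argue by induction on the generation of $m$ in Definition~\ref{formers}.

If $m\in\Ne$, then $E(m,\vec d\,)\in\Ne$ by Lemma~\ref{basic}(2), so it lies in every candidate. If $m$ is generated by a constructor, then $E(m,\vec d\,)$ equals the corresponding branch, applied to the components of $m$ and to the recursive call if there is one. The premiss for that branch gives the claim, provided the recursive call lies in the candidate required of it. For $\s{succ}$ and $\s{cons}$ this is the induction hypothesis.

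The only other recursive constructor is $\s{tr}$. Write $P(x,m)$ for the interpreted motive and $d,e$ for the branches. The claim, proved for all $x\in S$ together, is that $m\in W(x)$ implies $\s{ind}(m,d,e)\in P(x,m)$. For $m=\s{tr}(x,j,k)$, the induction hypothesis and Lemma~\ref{abs} give
\[g:=\lambda z.\lambda u.\s{ind}(k\,z\,u,d,e)\in\textstyle\prod_{z\in S}\prod_{u\in C(x,j,z)}P(z,k\,z\,u).\]
So $\s{ind}(m,d,e)=e\,x\,j\,k\,g\in P(x,m)$, by the premiss for $q_2$.

\smallskip
\emph{Equality of terms.} The two sides of a computation rule erase to convertible terms, by Definition~\ref{red}. The equivalence, replacement and congruence rules, including $\xi$, preserve convertibility of erasures, because $\approx$ is a congruence stable under substitution. In every case the left side lies in its type by the premisses and the typing rules already checked.

\smallskip
\emph{Equality of types.} The decoding equations were treated above. The other rules hold by \eqref{subst}, since convertible terms have the same value and each operation on candidates depends only on the extensions of its arguments.

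\smallskip
\emph{Church's thesis.} By induction, every element of $\cN$ is a numeral or is represented by $\s{succ}^k(\nu)$ with $\nu$ neutral. The latter term is normal and open. So by Lemma~\ref{basic}(3),
\begin{equation}\label{closed}
\text{a closed term that lies in $\cN$ is convertible to a numeral.}
\end{equation}
Let $\mathcal Z(f,e,x)$ be the candidate denoted by $Z(f,e,x)$. By Lemma~\ref{abs} it suffices to show, for every normal term $f$ in $\cN\to\cN$, that
\[\s{quote}(\num p,f)\in\textstyle\sum_{e\in\cN}\prod_{x\in\cN}\mathcal Z(f,e,x).\]
It is decidable whether $f$ is closed. If it is not, then $\s{quote}(\num p,f)$ is neutral and we are done. If it is, then $\s{quote}(\num p,f)=\langle\num e,\lambda x.\s{run}(\num e,x,0)\rangle$ with $e=\sigma(p,\gn f)$. By Lemma~\ref{abs} again, it remains to show that
\[\s{run}(\num e,a,0)\in\mathcal Z(f,\num e,a)\qquad\text{for all }a\in\cN.\]
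If $a=\s{succ}^k(\nu)$, the term on the left is neutral. Let $a=\num n$. Then $f\,\num n\approx\num m$ for some $m$ by \eqref{closed}, so $\{e\}(n)=m$ by \eqref{eval}. For the least $z$ with $T(e,n,z)$ we have $U(z)=m$ and
\[\s{run}(\num e,\num n,0)=\langle\num z,\langle\s{id}(0),\s{id}(\num m)\rangle\rangle.\]
The $\beta$-rule and the rules for $\El_\N$ evaluate primitive recursive definitions on numerals. Hence $|\tau|(\num e,\num n,\num z)\approx0$ and $|\upsilon|(\num z)\approx\num m\approx f\,\num n$, and the displayed element lies in $\mathcal Z(f,\num e,\num n)$.
\end{proof}

\begin{theorem}\label{main}
If \czfrea\ is consistent, then so is $\mlx+\ct$, and therefore so is $\ml+\ct$.
\end{theorem}

\begin{proof}
Suppose $a\in\N_0$ is derivable in the empty context, and let $\rho$ assign $0$ to every variable. By Lemma~\ref{sound}, \czfrea\ proves that the closed term $a^\rho$ lies in $\cN_0=\Ne$. By Lemma~\ref{basic}(3), it also proves that it does not.
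\end{proof}

\begin{corollary}
If \czfrea\ is consistent, then so is $\mtti+\ac+\ct$.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{transl} with Theorem~\ref{main}.
\end{proof}

\begin{remark}
The model also bounds the proof-theoretic strength. Let $g$ be primitive recursive, and suppose that $\mlx+\ct$ derives a closed term $t$ of type $(\Pi x\in\N)(\Sigma y\in\N)\,\s{Id}(\N,g(x,y),0)$. For each $n$, Lemmas~\ref{sound} and~\ref{basic}(3) show that $|t|\,\num n$ has a closed normal form $\langle b,r\rangle$. Then $b$ is a numeral $\num m$ and $r\notin\Ne$, which forces $g(n,m)=0$. So every $\Pi^0_2$ theorem of $\mlx+\ct$ is a theorem of \czfrea.
\end{remark}

\begin{remark}
The neutral elements settle a point that needs care with partial applicative terms. If abstraction commutes with substitution and $x$ is not free in $b$, then the interpretation of $\lambda x.b$ is an instance of that of $\lambda x.y$. It is therefore defined only if the interpretation of $b$ is. The validity of $b\in B\ [x\in A]$ says nothing about this when $A$ has no realizers. Here every type has realizers, which is why Lemma~\ref{abs} is immediate.
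\end{remark}

\subsection*{Conclusions}
We have obtained the consistency theorem of \cite{MMR21}, over the same set theory and with the $\xi$-rule allowed, by letting terms realize themselves. The model is not an extension of Kleene's number realizability. In particular it does not validate equality reflection: together with $\xi$, that rule gives extensionality of functions, which is inconsistent with $\ac+\ct$ (see \cite{M09}). We have not examined whether the method extends to the coinductive positivity relations of \cite{MMR22}.

\end{document}
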